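\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{proposition}{\bf Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\xD}{\mathbf{D}}
\newcommand{\xE}{\mathbf{E}}
\newcommand{\xF}{\mathbf{F}}
\newcommand{\xH}{\mathbf{H}}

\begin{document}

\title{Capacity of the Many User $M\times N$ MIMO\\ Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the ergodic sum capacity per user, at finite SNR, of large MIMO interference networks with $M$ antennas at each transmitter and $N$ antennas at each receiver. The cross links are Rayleigh fading, with strengths drawn independently from a law such as the log-normal. The direct links have equal singular values, a class that includes all fixed-gain SIMO and MISO links. Let $m=\min(M,N)$ and let $\rho$ be the SNR per eigenmode. If $R=\max(M,N)/m$ is an integer and $\rho$ exceeds an explicit threshold, the capacity per user converges to $m\frac{R}{R+1}\log\left(1+\frac{R+1}{R^2}\rho\right)$ as the number of users grows. For all $M,N$ and $\rho\le 7.9$ it converges to $\frac m2\log(1+2\rho)$. For integer $R$, the innerbound and outerbound differ by less than $0.081m$ bits at every SNR. The converse holds for arbitrary codes. It shows that many weak interferers force any code to behave like a zero forcing scheme, with an error that does not grow with the block length. We also find the capacity per user of the $2\times2$ network with an arbitrary direct matrix, above an explicit SNR.
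\end{abstract}

\section{Introduction}

Interference alignment lets each user of a time-varying interference network keep a fixed share of its degrees of freedom (DoF), however many users there are. The share is one half for single antenna nodes \cite{CJ}. For $M\times N$ links with an integer ratio $R=\max(M,N)/\min(M,N)$, Gou and Jafar \cite{GJ} showed that it is $R/(R+1)$ once there are more than $R$ users. Other antenna ratios are treated in \cite{GMK,WGJ,WSJ}. These results describe the limit of infinite SNR. They leave open how much of the gain is present at a given SNR, and whether alignment is then the best strategy.

\subsection{Motivating Example}

Let each transmitter have one antenna and each receiver two, and let $\rho$ be the SNR of a direct link after receive combining. Each user has $2/3$ DoF \cite{GJ}. With one receive antenna it would have $1/2$. What rate can it achieve at 5 dB, or at 20 dB? At what SNR does the second antenna begin to help against interference?

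For single antenna nodes, questions of this kind have exact answers. Ergodic interference alignment \cite{NGJV} gives each user the rate $\frac12\log(1+2\rho)$. Jafar \cite{Jafar} proved that this is the capacity per user of a large phase fading network with random link strengths, and Aldridge, Johnson and Piechocki \cite{JAP,AJP} extended the result to other random networks. Their converses use bottleneck links, that is, cross links as strong as the direct links. Each bottleneck link bounds the sum rate of a pair of users.

Such a bound cannot settle our example, because two users with two receive antennas each can both have a full degree of freedom. On the achievability side, Lejosne, Slock and Yuan-Wu \cite{LSY} extended ergodic alignment so that it attains the DoF of \cite{GJ}. We know of no matching converse at finite SNR for $M\neq N$.

We show that in a large network the capacity per user of our example is
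\[
\tfrac12\log(1+2\rho)\quad\text{for }\rho\le 7.9,
\qquad\qquad
\tfrac23\log\left(1+\tfrac34\rho\right)\quad\text{for }\rho\ge 66 .
\]
Below 9 dB the second antenna therefore provides array gain and nothing more. Above 18.2 dB the $2/3$ DoF are realized by a linear scheme over three time slots, and no code does better.

\subsection{Overview of Results}

Let $m=\min(M,N)$ and
\begin{equation}\label{eq:f}
f(\beta)=\beta\log\left(1+\rho\,\frac{1-\beta}{\beta^2}\right),
\qquad
\bar\beta=\frac{\max(M,N)}{M+N}.
\end{equation}
Theorem \ref{thm:outer} bounds the capacity per user by $m\max_{1/2\le\beta\le\bar\beta}f(\beta)$, up to an explicit error term, in any network that contains enough weak cross links. The remaining cross links may have any strengths. Theorem \ref{thm:inner} shows that $mf(\frac{k}{k+1})$ is achievable for every integer $1\le k\le\max(M,N)/m$. Corollary \ref{cor:main} combines them into the capacity results stated in the abstract. Section \ref{sec:unequal} treats direct links with unequal singular values.

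The main contribution is the converse. A code may use lattices or other structure, so the sum of many interfering codewords cannot simply be replaced by Gaussian noise. We work instead with the Fisher information matrix of interference plus noise. Lemma \ref{lem:key} shows that this matrix nearly vanishes on the directions in which the weak interferers carry information. This assigns a signal space to every transmitter and a clean space to every receiver, and the rest is linear algebra.

Several ingredients are borrowed. Conditioning on a noisy observation of a signal is used in \cite{Eldan,EM}. Projecting a score function onto functions of single summands comes from the entropic central limit theorem \cite{JB}. Lemma \ref{lem:shift} is a directional form of the entropy continuity bound in \cite{PW}. The matching of time slots is due to \cite{NGJV}, and its extension to the SIMO and MIMO DoF is due to \cite{LSY}.

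Our exact results concern the limit of many users. They do not cover all intermediate SNRs, or high SNR with a non-integer antenna ratio. Section \ref{sec:conclusion} lists what remains open.

\section{System Model}

There are $K$ users. In time slot $t$, Receiver $i$ observes
\begin{equation}\label{eq:model}
Y_i(t)=\sqrt{\rho}\,D_iX_i(t)+\sum_{j\neq i}\sqrt{g_{ij}}\,H_{ij}(t)X_j(t)+Z_i(t),
\end{equation}
where $X_j(t)\in\mathbb C^M$ and $Y_i(t)\in\mathbb C^N$. All entries of the noise vectors $Z_i(t)$ and of the $N\times M$ matrices $H_{ij}(t)$ are independent $\mathcal{CN}(0,1)$ variables. The strengths $g_{ij}\ge0$ are fixed in time.

Except in Section \ref{sec:unequal}, all $m$ singular values of each direct matrix $D_i$ equal one. Unitary changes of basis at the nodes preserve the law of the cross links, so we take every $D_i$ to be the same diagonal matrix $D$. For the same reason, the results also hold if the singular vectors of $D_i$ vary with $t$ in a known way.

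The messages are independent and uniform. Each transmitter obeys $\frac1n\sum_{t=1}^n\E|X_j(t)|^2\le m$ over a block of length $n$, where the expectation is over the message and the fading. The capacity of a link without interference is then $m\log(1+\rho)$. All nodes know all channels. The converse allows this knowledge to be noncausal, while the achievable schemes use it causally. We write $r_i$ for the rate of user $i$ and $C_\Sigma$ for the sum capacity under vanishing average error probability. Logarithms are natural.

We say that the network satisfies \emph{condition $\mathcal W(\epsilon)$} if there are $\lceil\epsilon^{-2}\rceil$ permutations $\pi_a$ of the users such that, for each $i$, the users $\pi_a(i)$ are distinct, are different from $i$, and satisfy
\[
\epsilon/2\le g_{i,\pi_a(i)}\le\epsilon .
\]

A \emph{random network} is one whose strengths $g_{ij}$ are drawn i.i.d.\ from a fixed law with $\Pr(0<g\le\epsilon)>0$ for every $\epsilon>0$, and are then held constant. Log-normal shadowing is an example. This is the dense network model of \cite{Jafar}, with a different assumption on the support of the law.

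\section{Outerbound on the Capacity of the $K$ User MIMO Interference Channel}

\begin{theorem}\label{thm:outer}
There is a constant $c_0$, depending only on $M$, $N$ and $\rho$, such that every network satisfying $\mathcal W(\epsilon)$ has
\[
\frac{C_\Sigma}{K}\le m\max_{1/2\le\beta\le\bar\beta}f(\beta)+c_0\,\epsilon^{1/18}.
\]
\end{theorem}

Since $C_\Sigma/K\le m\log(1+\rho)$, we may assume that $\theta:=\epsilon^{1/18}\le1/2$. Constants in $O(\cdot)$ depend only on $M,N,\rho$.

An arbitrary code need not be circularly symmetric, so we use real coordinates. We identify $\mathbb C^a$ with $\mathbb R^{2a}$ and multiply all signals by $\sqrt2$. Over a block, the input $X_j$ then lies in $\mathbb R^{2Mn}$ and has $\E|X_j|^2\le2mn$. The noise is standard Gaussian in $\mathbb R^\nu$, with $\nu=2Nn$. A bold letter such as $\xD$ denotes the real block diagonal matrix that acts as the given complex matrix in each slot. For quantities $a_1,\dots,a_K$ that depend on the fading, put
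\[
\av{a}=\frac1{2nK}\sum_{i=1}^K\E\,a_i .
\]

The first step reduces an arbitrary code to a system of subspaces.

\begin{proposition}\label{prop:reduce}
Let $\|D\|\le1$ and suppose $\mathcal W(\epsilon)$ holds. Consider a sequence of codes with rates $r_i$ and vanishing error probability. For each code there are, as functions of the fading, orthogonal projections $P_i$ on $\mathbb R^{2Mn}$ and $\Pi_i$ on $\mathbb R^{2Nn}$, matrices $Q_i\succeq0$, and matrices $S_i$ that multiply each slot by a number in $(0,1]$, with the following properties.

(a) With $G_i=\Pi_iS_i\xD P_i$, we have $\av{\tr Q}\le m$ and
\begin{equation}\label{eq:rate}
\frac1K\sum_ir_i\le\av{\log\det(I+\rho\,GQG^T)}+O(\theta)+o(1)\qquad(n\to\infty).
\end{equation}

(b) Let $p=\av{\tr P}/M$ and $w=\av{\tr\Pi}/N$. For all fixed complex matrices $0\preceq E\preceq I_N$ and $0\preceq F\preceq I_M$,
\begin{equation}\label{eq:dim}
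\av{\tr \xE\Pi}\le(1-p)\tr E+O(\theta),
\qquad
\av{\tr \xF P}\le(1-w)\tr F+O(\theta).
\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:reduce}.
\end{IEEEproof}

Here $P_i$ is the signal space of Transmitter $i$ and $\Pi_i$ is the clean space of Receiver $i$. With $E=I$, (\ref{eq:dim}) is a dimension count of the kind used for DoF. With $E=DD^*$ it says more: the clean space cannot be tilted toward the desired signal. This second fact fixes the constant inside the logarithm.

The second step is a scalar inequality.

\begin{lemma}\label{lem:scalar}
Let $\beta\in[1/2,\bar\beta]$ satisfy one of the following:
\begin{itemize}
\item[(i)] $f'(\beta)=0$, or else $\beta=\bar\beta$ and $f'(\beta)\ge0$;
\item[(ii)] $\beta=1/2$ and $f'(\beta)\le0$.
\end{itemize}
Then there are $a,b,c\ge0$ with $a+b+c\bar\beta=f(\beta)$ and
\begin{equation}\label{eq:scalar}
\log(1+\rho sq)\le aq+b(1+s)+c\qquad\text{for all }0\le s\le1,\ q\ge0 .
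\end{equation}
Moreover, $\beta$ maximizes $f$ on $[1/2,\bar\beta]$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:scalar}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:outer}]
Let $\varrho=\av{\rank G}$, so that $\varrho\le\min(Mp,Nw)$. Taking $E=I$ in (\ref{eq:dim}) gives $p+w\le1+O(\theta)$. Hence
\begin{equation}\label{eq:rank}
\varrho\le\frac{MN}{M+N}+O(\theta)=m\bar\beta+O(\theta).
\end{equation}
The number $\tr G_iG_i^T$ is at most both $\tr\Pi_i\xD\xD^T$ and $\tr P_i\xD^T\xD$. Take $E=DD^*$ and $F=D^*D$ in (\ref{eq:dim}). Both have trace $m$, and $\max(p,w)\ge\varrho/m$. Therefore
\begin{equation}\label{eq:energy}
\av{\tr GG^T}+\varrho\le m+O(\theta).
\end{equation}

Let $s_l\in(0,1]$ be the nonzero eigenvalues of $G_i^TG_i$, with orthonormal eigenvectors $v_l$, and put $q_l=v_l^TQ_iv_l$. Hadamard's inequality gives
\begin{equation}\label{eq:hadamard}
\log\det(I+\rho\,G_iQ_iG_i^T)\le\sum_l\log(1+\rho s_lq_l),
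\qquad \sum_lq_l\le\tr Q_i .
\end{equation}
A maximizer $\beta$ of $f$ on $[1/2,\bar\beta]$ satisfies (i) or (ii) of Lemma \ref{lem:scalar}. Apply (\ref{eq:scalar}) to each term of (\ref{eq:hadamard}), and then use (\ref{eq:rate}), (\ref{eq:rank}) and (\ref{eq:energy}). Letting $n\to\infty$,
\[
\frac1K\sum_ir_i\le am+bm+cm\bar\beta+O(\theta)=mf(\beta)+O(\theta).
\]
\end{IEEEproof}

\section{Innerbound on the Capacity of the $K$ User MIMO Interference Channel}

We begin with the example of the introduction. Let $u_0,u_1,u_2$ be unit vectors in the plane at angles of $120^\circ$. In three slots, each receiver rotates its antenna space so that its direct link becomes $u_0$, $u_1$ and $u_2$ in turn. Suppose the slots are chosen so that the rotated cross links are the same in all three.

Each transmitter sends three symbols $x_0,x_1,x_2$ whose sum is zero, and each receiver adds its three outputs. All interference cancels. What remains, normalized to unit noise, is $\sqrt{\rho/3}\,\sum_au_ax_a$. This carries two orthogonal streams, each with gain $\rho/2$ and power $3/2$. The rate per slot is $\frac23\log(1+\frac34\rho)$.

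The general scheme replaces the triangle by a regular simplex.

\begin{theorem}\label{thm:inner}
For every $K$, all strengths $g_{ij}$, and every integer $1\le k\le\max(M,N)/m$, all users can simultaneously achieve the rate
\[
mf\left(\frac k{k+1}\right)=m\,\frac{k}{k+1}\log\left(1+\frac{k+1}{k^2}\,\rho\right).
\]
\end{theorem}

\begin{IEEEproof}
Let $u_0,\dots,u_k\in\mathbb R^k$ be unit vectors with $u_a^Tu_b=-1/k$ for $a\neq b$. Then $\sum_au_a=0$ and $\sum_au_au_a^T=\frac{k+1}{k}I$. Let $E_a$ be the isometry $u_a\otimes I_m$, padded with zero rows to size $\max(M,N)\times m$.

Slot $t$ has type $a=t\bmod(k+1)$. In a slot of type $a$, all transmitters apply a unitary matrix $V_a$ and all receivers apply a unitary matrix $U_a$. We choose these so that $U_aDV_a=E_a$ if $M\le N$, and $U_aDV_a=E_a^*$ if $M>N$. Suppose first that we have a group of $k+1$ slots, one of each type, in which the matrices $U_aH_{ij}(t)V_a$ do not depend on $a$.

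1) $M\le N$: Each transmitter sends vectors $x_0,\dots,x_k\in\mathbb C^m$ with $\sum_ax_a=0$. Each receiver adds its outputs and divides by $\sqrt{k+1}$. The interference cancels and the noise stays white. The desired signal satisfies
\[
\frac1{k+1}\Big|\sum_aE_ax_a\Big|^2
=\frac1{k+1}\Big(\frac{k+1}k\sum_a|x_a|^2-\frac1k\Big|\sum_ax_a\Big|^2\Big)
=\frac1k\sum_a|x_a|^2 .
\]

2) $M>N$: Each transmitter sends the same vector $x/\sqrt{k+1}$ in all slots, with $x$ supported on the first $km$ coordinates. The interference is the same in all slots. Each receiver removes it by projecting onto the sequences whose sum is zero. The desired signal $(E_a^*x/\sqrt{k+1})_a$ already lies in that subspace, and its squared norm is $|x|^2/k$.

In both cases each user has $km$ orthogonal streams of gain $\rho/k$, and a total energy of $(k+1)m$ to divide among them. This gives the stated rate.

We form the groups as in \cite{NGJV}. The law of the array $(U_aH_{ij}(t)V_a)_{i\ne j}$ does not depend on $a$. Fix $\eta>0$, and partition a compact set of arrays of probability at least $1-\eta$ into finitely many cells of diameter at most $\eta$. For each cell, the $l$th slots of types $0,\dots,k$ whose arrays fall in that cell form a group. This assignment is causal. For a cell of probability $\kappa$ we use its first $\lfloor(1-\eta)\kappa n/(k+1)\rfloor$ groups. By the law of large numbers, all of them are completed with probability tending to one. Within a group, the residual interference power is at most $\eta^2$ times a constant that depends on the network. We use Gaussian codebooks, treat the residual as noise, and let $\eta\to0$.
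\end{IEEEproof}

We now compare the two bounds. For $k\ge1$, let $x_k$ be the positive root of
\[
(1+x)\log(1+x)=(k+2)x,\qquad\text{and put}\qquad\rho_k=\frac{k^2x_k}{k+1}.
\]
The root is unique because $(1+x)\log(1+x)/x$ increases from $1$ to $\infty$. Numerically, $\rho_1\approx7.90$ (9.0 dB), $\rho_2\approx65.9$ (18.2 dB) and $\rho_3\approx320$ (25.1 dB).

\begin{corollary}\label{cor:main}
Consider a random network, let $R=\max(M,N)/m$, and let $K\to\infty$. The following limits hold in probability.
\begin{enumerate}
\item For all $M,N$ and $\rho\le\rho_1$,
\[
\frac{C_\Sigma}K\longrightarrow\frac m2\log(1+2\rho).
\]
\item If $R$ is an integer and $\rho\ge\rho_R$,
\[
\frac{C_\Sigma}K\longrightarrow m\,\frac R{R+1}\log\left(1+\frac{R+1}{R^2}\,\rho\right).
\]
\item If $k\le R$ is a positive integer and $\rho=\rho_k$, then $C_\Sigma/K\to mf(\frac k{k+1})$.
\end{enumerate}
If $R$ is an integer, then at every SNR the best rate in Theorem \ref{thm:inner} is within $m/18+o(1)$ nats of $C_\Sigma/K$, with probability tending to one.
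\end{corollary}

\begin{IEEEproof}
There are arbitrarily small $\epsilon$ with $\Pr(\epsilon/2\le g\le\epsilon)>0$. Fix one, and give each cross link with strength in $[\epsilon/2,\epsilon]$ one of $\lceil\epsilon^{-2}\rceil$ colors at random. Each color class is a random bipartite graph with constant edge probability and with the diagonal removed. By Hall's theorem and a union bound, as in \cite{ER}, it has a perfect matching with probability tending to one. So $\mathcal W(\epsilon)$ holds with probability tending to one, and the error term in Theorem \ref{thm:outer} can be made arbitrarily small.

With $x=\rho(1-\beta)/\beta^2$, differentiation gives
\begin{equation}\label{eq:fprime}
f'(\beta)=\log(1+x)-\Big(2+\frac{\beta}{1-\beta}\Big)\frac x{1+x}.
\end{equation}
Hence $f'(\frac k{k+1})$ has the sign of $\rho-\rho_k$. By Lemma \ref{lem:scalar}, the maximum of $f$ is attained at $1/2$ in case 1, at $\bar\beta=R/(R+1)$ in case 2, and at $k/(k+1)$ in case 3. In each case Theorem \ref{thm:inner} achieves this maximum.

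For the last claim, write $f(\beta)=\beta\,\phi(\ell(\beta))$ with $\phi(u)=\log(1+\rho e^u)$ and $\ell(\beta)=\log\frac{1-\beta}{\beta^2}$. Since $0<\phi'<1$ and $\phi''>0$,
\[
f''\ge\phi'\cdot(2\ell'+\beta\ell'')\ge-\Big(\frac1{1-\beta}+\frac1{(1-\beta)^2}+\frac2\beta\Big).
\]
The interval $[\frac k{k+1},\frac{k+1}{k+2}]$ has length $1/((k+1)(k+2))$. On it, $f$ therefore exceeds its chord by at most
\[
\frac{(k+2)+(k+2)^2+2(k+1)/k}{8(k+1)^2(k+2)^2}\le\frac1{18}.
\]
\end{IEEEproof}

{\it Remark:} The high SNR slope in case 2 is the DoF value of \cite{GJ}. For $M=N$, cases 1 and 2 give the same formula and cover every SNR.

{\it Remark:} The converse can be applied to any fixed group that contains a positive fraction of the users. So silencing all other users does not raise the average rate of the group in the limit. In the same way, suppose the users fall into finitely many such groups with different SNRs, either all at most $\rho_1$ or all at least $\rho_R$ with $R$ an integer. Then the capacity per user is the average of the values in Corollary \ref{cor:main}, because one value of $k$ is optimal for all groups.

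\section{Direct Links with Unequal Singular Values}\label{sec:unequal}

Now let the direct matrices have common singular values $1\ge d_1\ge\dots\ge d_m\ge0$, with mean $\bar d>0$. It is natural to apply Theorem \ref{thm:inner} to each eigenmode separately. The next example shows that one can do better.

{\it Example:} Let $M=N=2$, and use groups of two slots. In the first slot the direct matrix is $\operatorname{diag}(d_1,d_2)$. In the second, we choose $U_1$ and $V_1$ so that it is $-\operatorname{diag}(d_2,d_1)$. Each transmitter sends $x/\sqrt2$ and then $-x/\sqrt2$. Each receiver adds its two outputs and divides by $\sqrt2$. The interference cancels, and both streams see the amplitude $\sqrt\rho\,(d_1+d_2)/2$ and have power $2$. Each user achieves
\begin{equation}\label{eq:twobytwo}
\log\left(1+\frac{\rho\,(d_1+d_2)^2}2\right).
\end{equation}
At high SNR, this replaces the geometric mean of the singular values by their arithmetic mean. The following outerbound shows that no further gain is possible.

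\begin{theorem}\label{thm:unequal}
Let $x=\rho\,\bar d^{\,2}(1-\bar\beta)/\bar\beta^2$, and suppose that
\begin{equation}\label{eq:cond}
(1+x)\log(1+x)\ge\Big(3+\frac MN+\frac NM\Big)x .
\end{equation}
Then every network satisfying $\mathcal W(\epsilon)$ has
\[
\frac{C_\Sigma}K\le m\bar\beta\log(1+x)+O(\epsilon^{1/18}).
\]
In particular, in a random network with $M=N=2$ and $\rho(d_1+d_2)^2\ge285$, the capacity per user converges in probability to (\ref{eq:twobytwo}).
\end{theorem}

\begin{IEEEproof}
Put $\xi=x/(1+x)$, $\varrho_*=m\bar\beta=MN/(M+N)$, $q_*=1/\bar\beta$ and $\sigma_*=\bar d\sqrt{(1-\bar\beta)/\bar\beta}$. Then $x=\rho\sigma_*^2q_*$. We first show that for all $\sigma,q\ge0$,
\begin{equation}\label{eq:scalar2}
\log(1+\rho\sigma^2q)\le\xi\frac q{q_*}+2\xi\frac\sigma{\sigma_*}+\log(1+x)-3\xi .
\end{equation}
Let $z=(\rho\sigma^2q/x)^{1/3}$. By the inequality of arithmetic and geometric means, it suffices to show that $\log(1+xz^3)-3\xi z$ is largest at $z=1$. Its derivative has the sign of $xz^2/(1+xz^3)-\xi$. This expression vanishes at $z=1$ and is unimodal, with its peak at $z^3=2/x$. Condition (\ref{eq:cond}) gives $x>2$, so the maximum is at $z=0$ or $z=1$. It also gives $\log(1+x)-3\xi>0$, so the maximum is at $z=1$.

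Apply Proposition \ref{prop:reduce} with $E=(DD^*)^{1/2}$ and $F=(D^*D)^{1/2}$, both of trace $m\bar d$. We have $S_i\xD=\xE^{1/2}O_i\xF^{1/2}$ with $\|O_i\|\le1$. So the sum of the singular values of $G_i$ satisfies
\[
\|G_i\|_1\le\sqrt{\tr\xE\Pi_i\cdot\tr\xF P_i}
\le\frac12\Big(\sqrt{\tfrac NM}\,\tr\xE\Pi_i+\sqrt{\tfrac MN}\,\tr\xF P_i\Big).
\]
Now use (\ref{eq:dim}) with $p\ge\varrho/M$ and $w\ge\varrho/N$, and note that $\varrho_*\sigma_*=m\bar d\sqrt{MN}/(M+N)$. This gives
\[
\frac{\av{\|G\|_1}}{\sigma_*}\le\varrho_*+\frac12\Big(\frac MN+\frac NM\Big)(\varrho_*-\varrho)+O(\theta),
\]
where the constant may now also depend on $\bar d$. Apply (\ref{eq:scalar2}) to each term of (\ref{eq:hadamard}), with $\sigma=\sqrt{s_l}$. By (\ref{eq:rate}), the average rate is at most
\[
\varrho_*\log(1+x)-(\varrho_*-\varrho)\Big[\log(1+x)-\Big(3+\frac MN+\frac NM\Big)\xi\Big]+O(\theta).
\]
The bracket is nonnegative by (\ref{eq:cond}). The bound (\ref{eq:rank}) did not use the form of $D$, so $\varrho\le\varrho_*+O(\theta)$. This proves the outerbound.

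For $M=N=2$ we have $x=\rho(d_1+d_2)^2/2$, and (\ref{eq:cond}) reads $x\ge x_3\approx142.3$. The outerbound then equals (\ref{eq:twobytwo}).
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

In a large MIMO network with random cross link strengths, the share $R/(R+1)$ found in \cite{GJ} is the leading factor of an exact capacity formula. Above an explicit SNR, alignment with zero forcing over $R+1$ slots is optimal among all codes. Below 9 dB, alignment over two slots is optimal for every antenna configuration. The converse is driven by the many weak cross links.

Several cases remain open. For integer $R\ge2$ and $\rho_1<\rho<\rho_R$, we know the capacity per user only to within $m/18$ nats, except at the points $\rho_k$. For non-integer $R$ our bounds do not meet at high SNR. We have not treated direct links whose singular values fade, or networks without weak links. The exponent $1/18$ in the error term is not optimized, and the resulting bound is useful only for very large $K$. As with all ergodic alignment schemes, the innerbound needs long delays and global channel knowledge.

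\appendices

\section{Proof of Proposition \ref{prop:reduce}}\label{app:reduce}

\subsection{Two Lemmas}

Let $Z$ be standard Gaussian in $\mathbb R^\nu$, and let $T$ be independent of $Z$ and finitely supported. Put
\[
\hat Z=\E[Z\mid T+Z],\qquad J=\E\,\hat Z\hat Z^T=\E\,\hat ZZ^T .
\]
The vector $-\hat Z$ is the score of $T+Z$. So $J$ is the Fisher information matrix of $T+Z$, and $0\preceq J\preceq I$.

\begin{lemma}\label{lem:key}
Let $\theta>0$ and let $L$ be a positive integer. Let $X_1,\dots,X_{L^2}$ be independent, finitely supported random vectors, and let $T=\sum_jC_jX_j$, where $\|C_j\|^2\le\theta/L$. Define
\[
Q_j=\E\,\Cov\big(X_j\mid\sqrt\theta X_j+Z_j\big),
\]
where $Z_j$ is standard Gaussian and independent of $X_j$. Then
\[
\sum_{j=1}^{L^2}\tr\big(JC_jQ_jC_j^T\big)\le2\nu\sqrt L .
\]
\end{lemma}

\begin{IEEEproof}
Split the indices into $L$ groups of size $L$. Let $T_l$ be the contribution of the first $l$ groups to $T$. Put $\hat Z_l=\E[Z\mid T_l+Z]$ and $J_l=\E\hat Z_l\hat Z_l^T$, so that $J_0=I$ and $J_L=J$. The variables $Z$, $T_{l-1}+Z$, $T_l+Z$ form a Markov chain. Hence $\hat Z_l=\E[\hat Z_{l-1}\mid T_l+Z]$, and
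\begin{equation}\label{eq:drop}
J_l\preceq J_{l-1},\qquad
\delta_l:=\E|\hat Z_{l-1}-\hat Z_l|^2=\tr(J_{l-1}-J_l),\qquad
\sum_l\delta_l\le\nu .
\end{equation}

Fix $l$. Until (\ref{eq:group}), sums over $j$ run over the $l$th group. Put $B_j=C_j/\sqrt\theta$. Then $B_jB_j^T\preceq I/L$ and $\sum_jB_jB_j^T\preceq I$. We may therefore realize the noise as
\[
Z=\sum_jB_jZ_j+Z',
\]
where the $Z_j$ are standard Gaussian, $Z'$ is Gaussian with covariance $I-\sum_jB_jB_j^T$, and all of them are independent of each other and of the inputs. Define
\[
V_j=\sqrt\theta X_j+Z_j,\qquad e_j=Z_j-\E[Z_j\mid V_j],\qquad e=\sum_jB_je_j .
\]
Since $e_j=-\sqrt\theta\,(X_j-\E[X_j\mid V_j])$, we have $\E e_jZ_j^T=\E e_je_j^T=\theta Q_j\preceq I$. It follows that
\begin{equation}\label{eq:ecov}
\E\,eZ^T=\sum_jC_jQ_jC_j^T,\qquad \E|e|^2=\sum_j\E|B_je_j|^2\le\nu .
\end{equation}

The observation $T_l+Z=T_{l-1}+\sum_jB_jV_j+Z'$ is a function of $T_{l-1}$, the $V_j$ and $Z'$. Given these variables, $e$ has mean zero. So $\E\,\hat Z_l^Te=0$, and by the Cauchy--Schwarz inequality,
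\begin{equation}\label{eq:upper}
\E\,\hat Z_{l-1}^Te\le\sqrt{\nu\delta_l}.
\end{equation}

We now bound the same quantity from below. Let $\psi(Z)=\E[\hat Z_{l-1}\mid Z]$. Because $T_{l-1}$ is independent of $(Z,e)$, we have $\E\,\hat Z_{l-1}^Te=\E\,\psi(Z)^Te$. The function $\psi$ has mean zero, and $\E\,\psi(Z)Z^T=J_{l-1}$. Thus
\[
\psi(Z)=J_{l-1}Z+\psi_\perp(Z),
\]
where the Hermite expansion of $\psi_\perp$ contains only degrees $h\ge2$, and $\E|\psi_\perp|^2\le\nu$.

Represent the part of degree $h$ of one coordinate of $\psi_\perp$ by a symmetric $h$-tensor $\tau$, normalized so that this part has second moment $|\tau|^2$. Its conditional expectation given $Z_j$ is again of degree $h$, and has second moment $\tau^T(B_jB_j^T)^{\otimes h}\tau$; see \cite[Ch.~4]{Janson}. For $h\ge2$,
\[
\sum_j(B_jB_j^T)^{\otimes h}\preceq L^{1-h}\sum_jB_jB_j^T\otimes I^{\otimes(h-1)}\preceq\frac1LI .
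\]
Summing over degrees and coordinates gives $\sum_j\E\big|\E[\psi_\perp\mid Z_j]\big|^2\le\nu/L$. Given $Z_j$, the vector $e_j$ is independent of $Z$. Therefore, by (\ref{eq:ecov}),
\[
\big|\E\,\psi_\perp^Te\big|=\Big|\sum_j\E\big[\E[\psi_\perp\mid Z_j]^TB_je_j\big]\Big|\le\frac\nu{\sqrt L}.
\]
Combining this with (\ref{eq:ecov}), (\ref{eq:upper}) and $J\preceq J_{l-1}$, we obtain
\begin{equation}\label{eq:group}
\sum_j\tr\big(JC_jQ_jC_j^T\big)\le\E\,(J_{l-1}Z)^Te\le\sqrt{\nu\delta_l}+\frac\nu{\sqrt L}.
\end{equation}
Finally, sum over $l$. By (\ref{eq:drop}), $\sum_l\sqrt{\nu\delta_l}\le\nu\sqrt L$.
\end{IEEEproof}

\begin{lemma}\label{lem:shift}
Let $W=T+Z$. Let $(U_0,U_1,U_2)$ be finitely supported and independent of $(T,Z)$, and let $\Gamma$ be an orthogonal projection. Then
\[
h(W+U_0+\Gamma U_1+U_2)-h(W+U_0)\le\sqrt{\E|U_1|^2\,\tr\Gamma J}+\sqrt{\nu\,\E|U_2|^2}.
\]
\end{lemma}

\begin{IEEEproof}
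For $0\le\kappa\le1$, let $Y_\kappa=W+U_0+\kappa(\Gamma U_1+U_2)$. Its density $p_\kappa$ is a finite Gaussian mixture, and
\[
-\nabla\log p_\kappa(Y_\kappa)=\E[Z\mid Y_\kappa]=\E[\hat Z\mid Y_\kappa].
\]
Differentiating $h(Y_\kappa)=-\E\log p_\kappa(Y_\kappa)$ and using $\int\partial_\kappa p_\kappa=0$ gives
\[
\frac{d}{d\kappa}h(Y_\kappa)=\E\big[(\Gamma U_1+U_2)^T\,\E[\hat Z\mid Y_\kappa]\big].
\]
By Jensen's inequality, $\E|\Gamma\,\E[\hat Z\mid Y_\kappa]|^2\le\tr\Gamma J$ and $\E|\E[\hat Z\mid Y_\kappa]|^2\le\nu$. Apply the Cauchy--Schwarz inequality and integrate over $\kappa$.
\end{IEEEproof}

\subsection{Construction of the Subspaces}

Recall that $\epsilon=\theta^{18}$. Put $L=\lfloor\theta^{-16}\rfloor$ and $d=L^2\le\epsilon^{-2}$. Keep $d$ of the permutations in $\mathcal W(\epsilon)$, and let $\mathcal N_i$ be the set of images of $i$ under them. Each $\mathcal N_i$ has $d$ elements, and each user belongs to exactly $d$ of these sets.

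We give Receiver $i$ the messages of all users outside $\mathcal N_i\cup\{i\}$, and it subtracts their signals. Call the result $Y_i'$. From now on we condition on the whole fading sequence, and average over it at the end. Given the fading, the inputs are independent and finitely supported. Fano's inequality gives
\[
nr_i\le\E\,I(X_i;Y_i')+o(n).
\]

{\it Truncating the fading.} Put
\[
\lambda_i(t)=\max\Big\{1,\ \theta\max_{j\in\mathcal N_i}\|H_{ij}(t)\|^2\Big\}.
\]
The squared Frobenius norm of $H_{ij}(t)$ satisfies $\E\,e^{\|H_{ij}(t)\|_F^2/2}=2^{MN}$. Since $d\le\theta^{-32}$, a union bound shows that
\begin{equation}\label{eq:trunc}
\Pr(\lambda_i(t)>1)\ \text{ and }\ \E(\lambda_i(t)-1)\ \text{ are both }\ O\big(d\,e^{-1/(2\theta)}\big)=O(\theta^2).
\end{equation}
We add independent Gaussian noise $Z''$ at Receiver $i$, raising the noise variance in slot $t$ by the factor $\lambda_i(t)$. This does not lower the output entropy. It raises the entropy of interference plus noise by at most
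\[
I(Z'';Z''+Z)=N\sum_t\log\lambda_i(t).
\]
By (\ref{eq:trunc}), the expected loss in mutual information is $O(n\theta^2)$.

Let $S_i$ multiply slot $t$ by $\lambda_i(t)^{-1/2}$, and put $\tilde\xH_{ij}=S_i\xH_{ij}$. After rescaling by $S_i$, the output is
\[
\tilde Y_i=\sqrt\rho\,S_i\xD X_i+T_i+Z,\qquad
T_i=\sum_{j\in\mathcal N_i}\sqrt{g_{ij}}\,\tilde\xH_{ij}X_j ,
\]
with $Z$ standard Gaussian. For $j\in\mathcal N_i$ we now have $g_{ij}\|\tilde\xH_{ij}\|^2\le\epsilon/\theta\le\theta/L$.

{\it The projections.} Let $V_j=\sqrt\theta X_j+Z_j$ with fresh standard Gaussian noise $Z_j$, and let $Q_j=\E\Cov(X_j\mid V_j)$. The power constraint gives $\av{\tr Q}\le m$. Let $J_i$ be the Fisher information matrix of $T_i+Z$. Define $P_j$ and $\Pi_i$ as the spectral projections of $Q_j$ and $J_i$ onto their eigenvalues greater than $\theta^2$. We write $P^\perp=I-P$ and $\Pi^\perp=I-\Pi$. Then
\begin{equation}\label{eq:proj}
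Q_j\succeq\theta^2P_j,\qquad J_i\succeq\theta^2\Pi_i,\qquad
\tr P_j^\perp Q_j\le2Mn\theta^2,\qquad\tr\Pi_i^\perp J_i\le\nu\theta^2 .
\end{equation}
Put
\[
A_i=\frac1d\sum_{j\in\mathcal N_i}\tilde\xH_{ij}P_j\tilde\xH_{ij}^T .
\]
Apply Lemma \ref{lem:key} with $C_j=\sqrt{g_{ij}}\,\tilde\xH_{ij}$. Using $g_{ij}\ge\epsilon/2$, $L\ge\theta^{-16}/2$ and (\ref{eq:proj}), we get
\begin{equation}\label{eq:zf}
\tr\Pi_iA_i\le\frac{2\nu\sqrt L}{\theta^4\,d\,\epsilon/2}=\frac{4\nu}{\theta^{22}L^{3/2}}\le12\,\nu\,\theta^2 .
\end{equation}
This is an approximate zero forcing condition, and it holds for every code.

\subsection{Proof of Part (a)}

We have $I(X_i;\tilde Y_i)\le I(X_i;V_i)+I(X_i;\tilde Y_i\mid V_i)$. The first term is at most $\theta\,\E|X_i|^2/2$, so its average over the fading is at most $\theta mn$.

For the second term, put $W=T_i+Z$ and $\tilde X=X_i-\E[X_i\mid V_i]$. Then $\E\tilde X\tilde X^T=Q_i$, and
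\[
I(X_i;\tilde Y_i\mid V_i)=h\big(W+\sqrt\rho\,S_i\xD\tilde X\mid V_i\big)-h(W).
\]
Write
\[
S_i\xD=G_i+\Pi_i^\perp S_i\xD+\Pi_iS_i\xD P_i^\perp .
\]
For each value of $V_i$, apply Lemma \ref{lem:shift} with $\Gamma=\Pi_i^\perp$ and
\[
U_0=\sqrt\rho\,G_i\tilde X,\qquad
U_1=\sqrt\rho\,S_i\xD\tilde X,\qquad
U_2=\sqrt\rho\,\Pi_iS_i\xD P_i^\perp\tilde X .
\]
Averaging over $V_i$ and using (\ref{eq:proj}), we obtain
\[
I(X_i;\tilde Y_i\mid V_i)\le I\big(X_i;\sqrt\rho\,G_iX_i+W\mid V_i\big)
+\theta\sqrt{\rho\,\nu\tr Q_i}+\theta\sqrt{2\rho Mn\,\nu}.
\]
Removing $T_i$ from $W$ can only increase the mutual information on the right. By the maximum entropy property of the Gaussian law, that mutual information is then at most $\frac12\log\det(I+\rho\,G_iQ_iG_i^T)$. The last two terms have expectation $O(n\theta)$. Averaging over the fading and the users, and dividing by $n$, proves (\ref{eq:rate}).

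\subsection{Proof of Part (b)}

A complex Gaussian cross matrix $H$ satisfies $\E\,HFH^*=(\tr F)I$ and $\E\,H^*EH=(\tr E)I$. In each slot, an average of $d$ independent terms of either kind differs from its mean by $O(d^{-1/2})$ in expected norm. By (\ref{eq:trunc}) and the Cauchy--Schwarz inequality, the truncation changes such an average by $O(\theta)$ in expected norm. Thus
\begin{equation}\label{eq:iso}
\frac1d\sum_{j\in\mathcal N_i}\tilde\xH_{ij}\xF\tilde\xH_{ij}^T=(\tr F)I+\Delta_i^F,
\qquad
\frac1d\sum_{i:\,j\in\mathcal N_i}\tilde\xH_{ij}^T\xE\tilde\xH_{ij}=(\tr E)I+\hat\Delta_j^E ,
\end{equation}
where the trace norms of the errors satisfy $\av{\|\Delta^F\|_1}=O(\theta)$ and $\av{\|\hat\Delta^E\|_1}=O(\theta)$. These bounds do not involve the code, so they can be used with projections that depend on the fading.

Let
\[
A_i'=\frac1d\sum_{j\in\mathcal N_i}\tilde\xH_{ij}P_j^\perp\tilde\xH_{ij}^T\succeq0 ,
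\]
and write $\Delta_i$ for $\Delta_i^F$ with $F=I_M$. Then $A_i+A_i'=MI+\Delta_i$. Dropping the index $i$, we have the identity
\[
A'-M\Pi=\Pi^\perp A'\Pi^\perp+\Pi(\Delta-A)+\Pi^\perp(\Delta-A)\Pi .
\]
The first term on the right is positive semidefinite. Also $\|\Pi A\|_1\le\sqrt{\tr\Pi A\cdot\tr A}$. Multiplying the identity by $\xE$ and taking traces gives
\[
M\tr\xE\Pi\le\tr\xE A'+2\|\Delta\|_1+2\sqrt{\tr\Pi A\cdot\tr A}.
\]
We have $\av{\tr A}\le MN$. By (\ref{eq:zf}) and (\ref{eq:iso}), the last two terms therefore average to $O(\theta)$. For the first term, exchange the sums over $i$ and $j$ and use the second relation in (\ref{eq:iso}):
\[
\av{\tr\xE A'}=\av{\tr P^\perp}\tr E+O(\theta)=M(1-p)\tr E+O(\theta).
\]
This proves the first inequality in (\ref{eq:dim}).

For the second, put $\hat A_j=\frac1d\sum_{i:\,j\in\mathcal N_i}\tilde\xH_{ij}^T\Pi_i\tilde\xH_{ij}$. Then $\av{\tr P\hat A}=\av{\tr\Pi A}=O(\theta^2)$. The same argument now applies, with $(\Pi,A,E,M)$ replaced by $(P,\hat A,F,N)$ and the two relations in (\ref{eq:iso}) exchanged. \hfill$\blacksquare$

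\section{Proof of Lemma \ref{lem:scalar}}\label{app:scalar}

Put $x=\rho(1-\beta)/\beta^2$ and $\xi=x/(1+x)$.

{\it Case (i).} Take
\[
a=\xi\beta,\qquad b=\frac{\xi\beta}{1-\beta},\qquad c=f'(\beta)\ge0 .
\]
By (\ref{eq:fprime}), $b+c=\log(1+x)-2\xi$. A direct computation gives $a+b+c\beta=f(\beta)$. We also have $c\beta=c\bar\beta$, because $c=0$ or $\beta=\bar\beta$.

Let $z=\sqrt{\rho sq/x}$. Then $aq+bs\ge2\sqrt{ab\,sq}=2\xi z$. It therefore suffices to show that
\[
\log(1+xz^2)-2\xi z\le\log(1+x)-2\xi\qquad\text{for all }z\ge0 .
\]
The right side equals $b+c>0$, and this forces $x>1$. The derivative of the left side has the sign of $(1-z)(xz-1)$. So the left side is largest at $z=0$ or $z=1$, and the inequality holds at both points.

{\it Case (ii).} Here $x=2\rho$. Take
\[
a=\frac\xi2,\qquad b=\frac{\log(1+x)-\xi}2>0,\qquad c=0,
\]
so that $a+b=f(1/2)$. By (\ref{eq:fprime}), the assumption $f'(1/2)\le0$ says that $b\le\xi$.

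Let $\chi(s)=\max_{q\ge0}[\log(1+\rho sq)-aq]$ and $s_0=1/(1+x)$. Then $\chi(s)=0$ for $s\le s_0$, and
\[
\chi(s)=\log\frac s{s_0}-1+\frac{s_0}s,\qquad\chi'(s)=\frac{s-s_0}{s^2}\qquad\text{for }s\ge s_0 .
\]
The derivative $\chi'$ is unimodal, with $\chi'(1)=\xi\ge b$. Hence $\chi(s)-bs$ first decreases and then increases on $[0,1]$. Its values at the endpoints are $0$ and $b$. So $\chi(s)\le b(1+s)$ on $[0,1]$, which is (\ref{eq:scalar}).

Finally, let $\beta'\in[1/2,\bar\beta]$. Put $s=(1-\beta')/\beta'\le1$ and $q=1/\beta'$ in (\ref{eq:scalar}), and multiply by $\beta'$. This gives $f(\beta')\le a+b+c\beta'\le f(\beta)$, so $\beta$ is a maximizer. \hfill$\blacksquare$

\end{document}
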